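\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\thr}{\delta^+_{\chi}}
\newcommand{\dthr}{\delta^+_{\vec{\chi}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Digraphs forced by high chromatic number and high minimum out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the digraphs $H$ that occur in every digraph of linear minimum out-degree and sufficiently large chromatic number. This extends a theorem of Koerts, Moore, and Spirkl from orientations of cycles to all digraphs. More generally, we give a formula for the directed chromatic threshold of an arbitrary digraph, and show that the threshold does not change when the chromatic number is replaced by the dichromatic number. We evaluate the formula for transitive tournaments and for most orientations of cycles.
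\end{abstract}

\section{Introduction}

A problem of Erd\H{o}s and Simonovits~\cite{ES} from the early 1970s asks how large the minimum degree of a graph $G$ with no copy of a fixed graph $H$ must be before $\chi(G)$ is bounded. The infimum of all $\varepsilon$ for which minimum degree $\varepsilon|V(G)|$ suffices is the \emph{chromatic threshold} of $H$. Thomassen proved that it is $1/3$ for the triangle~\cite{T02}, matching a construction of Hajnal, and that it is zero for longer odd cycles~\cite{T07}. Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Nik} obtained the value $(2r-5)/(2r-3)$ for $K_r$. Building on work of {\L}uczak and Thomass\'e~\cite{LT}, Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris~\cite{ABGKM} then found the threshold of every graph. Very recently, Gishboliner and Wei~\cite{GW} characterized the uniform hypergraphs of threshold zero.

Koerts, Moore, and Spirkl~\cite{KMS} took up the problem for digraphs. As in their paper, our digraphs may have directed $2$-cycles, but have no loops or parallel arcs, and $\chi(D)$ is the chromatic number of the underlying graph of $D$. The \emph{directed chromatic threshold} $\thr(H)$ of a digraph $H$ is the infimum of all $\varepsilon>0$ for which there is a constant $c$ such that every digraph $D$ with $\chi(D)\ge c$ and minimum out-degree at least $\varepsilon|V(D)|$ contains $H$ as a subdigraph. We define $\dthr(H)$ in the same way using the \emph{dichromatic number} $\vec\chi(D)$, which is the least number of sets inducing acyclic subdigraphs that partition $V(D)$~\cite{NL}.

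Let $\vec C_k$ be the directed $k$-cycle, and for $k\ge3$ let $C_k'$ be obtained from $\vec C_k$ by reversing one arc. The main theorem of~\cite{KMS} can be stated as follows.

\begin{theorem}[\cite{KMS}]\label{thm:KMS}
An orientation $C$ of a $k$-cycle satisfies $\thr(C)=0$ if and only if $C$ is neither $\vec C_k$ nor $C_k'$.
\end{theorem}

Their paper ends with three problems, which are the subject of the present one.

\begin{question}[\cite{KMS}]\label{q:main}
Which digraphs $H$ satisfy $\thr(H)=0$? What is $\thr(H)$ in general? What are the answers for $\dthr(H)$?
\end{question}

Besides Theorem~\ref{thm:KMS}, it is observed in~\cite{KMS} that complete bipartite graphs oriented from one side to the other have threshold zero. Xue~\cite{Xue} later determined the minimum out-degree that forces a specific number of colours, namely $r-1$ when the transitive tournament $TT_r$ on $r$ vertices is excluded, and two when a directed odd cycle or an orientation of $C_5$ is excluded. We know of no earlier answer to any part of Question~\ref{q:main} for general $H$.

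To state our results we need some definitions. In an oriented tree, the \emph{height} is the unique function $h$ on the vertices that has minimum value $1$ and satisfies $h(v)=h(u)+1$ for every arc $uv$. An \emph{initial forest} of a digraph $H$ is a possibly empty set $F\subseteq V(H)$ such that $H[F]$ is an orientation of a forest and no arc goes from $V(H)\setminus F$ to $F$. For a component $T$ of $H[F]$ and a vertex $s\notin F$, let
\[
J(s,T):=\{h(u) : u\in V(T),\ us\in E(H)\},
\]
where $h$ is the height in $T$.

\begin{definition}
A digraph $H$ is \emph{tiered} if $V(H)$ can be partitioned into an initial forest $F$ and possibly empty sets $S_1,S_2,\ldots$ such that
\begin{itemize}
\item every arc not inside $F$ goes from $F$ to $S_1$, or from $S_i$ to $S_{i+1}$ for some $i$; and
\item $|J(s,T)|\le 1$ for every $s\in S_1$ and every component $T$ of $H[F]$.
\end{itemize}
\end{definition}

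Our first result extends Theorem~\ref{thm:KMS} to all digraphs, and to the dichromatic number.

\begin{theorem}\label{thm:zero}
For a digraph $H$ on $k\ge2$ vertices, the following are equivalent: $\thr(H)=0$; $\dthr(H)=0$; $H$ is tiered. If $H$ is not tiered, then for every $\varepsilon<1/(3k)$ there are digraphs $D$ of minimum out-degree at least $\varepsilon|V(D)|$ and arbitrarily large dichromatic number that contain neither $H$ nor a directed $2$-cycle.
\end{theorem}

We derive Theorem~\ref{thm:zero} from a formula that holds for every $H$. A set $Y\subseteq\Z$ has \emph{period} $L\ge1$ if $Y+L=Y$, and its \emph{density} is then $d(Y):=|Y\cap\{1,\ldots,L\}|/L$.

\begin{definition}
A \emph{template} is a pair $(R,Y)$, where $R$ is a non-empty digraph and $Y$ assigns a periodic set $Y_x\subseteq\Z$ to each $x\in V(R)$. Writing $\delta^+(R)$ for the minimum out-degree of $R$, the \emph{value} of the template is
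\[
\frac{1}{|V(R)|}\min\Big\{\delta^+(R),\ \sum_{x\in V(R)}d(Y_x)\Big\}.
\]
The template \emph{admits} $H$ if there are an initial forest $F$ of $H$ and a homomorphism $\varphi$ from $H-F$ to $R$ such that, for every $s\in V(H)\setminus F$ and every component $T$ of $H[F]$, some translate of $J(s,T)$ is contained in $Y_{\varphi(s)}$. Otherwise it \emph{avoids} $H$.
\end{definition}

One should think of $R$ as the dense part of a host digraph, and of $Y_x$ as the set of positions at which a long directed path in a small, highly chromatic part sends an arc to $x$. Our main result is the following, where the supremum of the empty set is taken to be zero.

\begin{theorem}\label{thm:main}
For every digraph $H$, both $\thr(H)$ and $\dthr(H)$ are equal to the supremum of the values of the templates that avoid $H$.
\end{theorem}

This reduces the threshold to an extremal problem in which colourings no longer appear. It does not give a closed form for every $H$; for directed cycles the extremal problem is already a relative of the Caccetta--H\"aggkvist conjecture. However, the supremum can be found to any accuracy by an explicit finite search (Lemma~\ref{lem:finite}), and it is often easy to evaluate.

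\begin{theorem}\label{thm:values}
We have $\thr(TT_r)=(2r-5)/(2r-3)$ for all $r\ge3$. Furthermore,
\[
\thr(C_k')=\begin{cases}1/3 & \text{if } k=3,\\ 1/4 & \text{if $k=4$, or $k\ge5$ is odd},\\ 1/5&\text{if $k\ge6$ is even and $6\nmid k-2$},\end{cases}
\]
and
\[
\thr(\vec C_k)=\begin{cases}1/2 & \text{if $k=2$, or $k$ is odd},\\ 1/3&\text{if $k\ge4$ is even and $6\nmid k$}.\end{cases}
\]
In general, if $C$ is $\vec C_m$ or $C'_{m+2}$, and $\ell$ is the least positive integer not dividing $m$, then $\thr(C)\ge 1/(\ell+2)$, and $\thr(C)\le 1/(\ell-2500)$ whenever $\ell>2500$.
\end{theorem}

The values for directed cycles come from known out-degree conditions~\cite{CMNO,Xue} and are included for completeness. The value $1/4$ for $C_5'$ is stated in the concluding remarks of~\cite{Xue}. The last sentence of the theorem shows that positive directed thresholds accumulate at zero, whereas no undirected threshold lies strictly between $0$ and $1/3$~\cite{ABGKM}.

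The proof of Theorem~\ref{thm:KMS} relies on Burr's theorem~\cite{Burr} that digraphs of large chromatic number contain all small oriented trees. For the upper bound in Theorem~\ref{thm:main}, we prove a version of it in which each vertex of the tree must lie in a random set that depends on its height. We then show that the common out-neighbourhoods along short walks behave like independent samples of one fixed profile. This step is an energy increment, and it plays the role of the booster argument of~\cite{LT} and the cohesive sets of~\cite{KMS}. The template is read off from the profile and cleaned with the removal lemma.

For the lower bound we adapt the Borsuk--Hajnal graphs of~\cite{LT}. The constructions in~\cite{KMS} and~\cite{GW} use shifts, but directed shift graphs have dichromatic number at most two. We use instead a rotation of prime order on a sphere; undirected graphs of this kind are studied in~\cite{MF}.

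Section~\ref{sec:upper} extracts a template from a digraph that does not contain $H$. Section~\ref{sec:lower} goes in the opposite direction and completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:zero} and~\ref{thm:values} are proved in Section~\ref{sec:apps}, and Section~\ref{sec:problems} lists some open problems.

\subsection{Standard notation and terminology}

We write $[k]$ for $\{1,\ldots,k\}$, and $N^+(v)$ for the set of out-neighbours of $v$. Walks are directed and may repeat vertices, and the \emph{length} of a walk is its number of arcs. A \emph{homomorphism} between digraphs is a map of the vertices that sends arcs to arcs. For real functions $f,g$ on a non-empty finite set $X$, we put $\langle f,g\rangle:=|X|^{-1}\sum_{x\in X}f(x)g(x)$ and $\|f\|^2:=\langle f,f\rangle$. The indicator function of a set $A$ is $1_A$.

Theorem~\ref{thm:main} is trivial when $H$ has at most one vertex. In Sections~\ref{sec:upper} and~\ref{sec:lower} we therefore fix a digraph $H$ on $k\ge2$ vertices. Note that every set $J(s,T)$ is a subset of $[k]$.

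\section{Templates from digraphs of high chromatic number}\label{sec:upper}

In this section we prove the upper bound in Theorem~\ref{thm:main}. It is convenient to colour walks rather than vertices. For a digraph $D$ and $j\ge1$, let $\Lambda_j(D)$ be the digraph whose vertices are the walks of $D$ with $j$ vertices, and which has an arc from $(w_1,\ldots,w_j)$ to $(w_2,\ldots,w_{j+1})$ for every walk $(w_1,\ldots,w_{j+1})$. It has no loops, and $\Lambda_1(D)=D$.

We call the vertices of $\Lambda_k(D)$ \emph{windows}. For a set $\cP$ of windows, $\chi(\cP)$ denotes the chromatic number of $\Lambda_k(D)[\cP]$. Thus $\chi(\cP\cup\cP')\le\chi(\cP)+\chi(\cP')$. We recall a bound of Harner and Entringer~\cite{HE}.

\begin{lemma}\label{lem:line}
For all $j\ge 1$ we have $\chi(\Lambda_j(D))\le 2^{\chi(\Lambda_{j+1}(D))}$. In particular, $\chi(\Lambda_k(D))$ tends to infinity with $\chi(D)$.
\end{lemma}
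\begin{proof}
Take a proper colouring of $\Lambda_{j+1}(D)$, and label each $W\in V(\Lambda_j(D))$ with the set of colours of the vertices of $\Lambda_{j+1}(D)$ that begin with $W$. Suppose that a walk $Q$ gives an arc from $W$ to $W'$. Every vertex of $\Lambda_{j+1}(D)$ that begins with $W'$ is an out-neighbour of $Q$. Hence the colour of $Q$ is in the label of $W$ but not in that of $W'$.
\end{proof}

A tuple $Z=(Z_1,\ldots,Z_k)$ of not necessarily disjoint subsets of $V(D)$ is \emph{rich} if there are non-empty sets $Z_j'\subseteq Z_j$ such that, for every $j\in[k-1]$, each vertex of $Z_j'$ has at least $k$ out-neighbours in $Z_{j+1}'$ and each vertex of $Z_{j+1}'$ has at least $k$ in-neighbours in $Z_j'$. Each $Z_j'$ then has at least $k$ elements. Embedding one vertex at a time along the tree, we obtain the following.
\begin{quote}
$(\ast)$\quad If $Z$ is rich, $T$ is an oriented tree, and $X\subseteq V(D)$ satisfies $|X|+|V(T)|\le k$, then $D-X$ contains a copy of $T$ in which every vertex of height $j$ lies in $Z_j$.
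\end{quote}

The next lemma is our substitute for Burr's theorem. Gishboliner and Wei~\cite[Lemmas 3.5 and 3.6]{GW} use the same kind of deletion process to cover a hypergraph with no copy of a given hypertree by a sparse set of pairs.

\begin{lemma}\label{lem:rich}
Let $0<\rho\le1$, and let $Z=(Z_1,\ldots,Z_k)$ be a random tuple of subsets of $V(D)$ that is never rich. Let $\cQ$ be the set of windows that lie in $Z_1\times\cdots\times Z_k$ with probability at least $\rho$. Then $\chi(\cQ)\le 5k^4/\rho$.
\end{lemma}
\begin{proof}
For each outcome of $Z$, fix one run of the following process. If some $v\in Z_j$ with $j<k$ has fewer than $k$ out-neighbours in the current set $Z_{j+1}$, we may delete $v$ from $Z_j$, and then $v$ \emph{claims} the arcs to these out-neighbours. Likewise, if some $v\in Z_j$ with $j>1$ has fewer than $k$ in-neighbours in the current set $Z_{j-1}$, we may delete $v$ from $Z_j$, and $v$ claims the arcs from them. We continue while a deletion is possible. At the end the sets are either all empty or all non-empty, and as $Z$ is not rich they are all empty. Each vertex is deleted at most $k$ times, and so it claims at most $k^2$ arcs.

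Suppose that a window $W=(w_1,\ldots,w_k)$ lies in $Z_1\times\cdots\times Z_k$ at the start. At the first step that deletes some $w_j$ from $Z_j$, the vertex $w_j$ claims an arc of $W$.

Call an arc \emph{heavy at} one of its ends $v$ if $v$ claims it with probability at least $\rho/(2k)$. A window has $k-1$ arcs, so every window in $\cQ$ contains a heavy arc. At most $2k^3/\rho$ arcs are heavy at any one vertex. Hence every subgraph of the graph on $V(D)$ formed by the heavy arcs has average degree at most $4k^3/\rho$, and this graph has a proper colouring $\kappa$ with at most $4k^3/\rho+1$ colours.

Give $W\in\cQ$ the colour $(j,\kappa(w_j))$, where $j$ is least such that $w_jw_{j+1}$ is heavy. If $W'\in\cQ$ is an out-neighbour of $W$ with the same index $j$, then its colour is $(j,\kappa(w_{j+1}))$, which differs from that of $W$. So this is a proper colouring with at most $(k-1)(4k^3/\rho+1)\le5k^4/\rho$ colours.
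\end{proof}

For a window $W=(w_1,\ldots,w_k)$ and a set $J\subseteq[k]$, let $f_{W,J}\colon V(D)\to\{0,1\}$ be the indicator function of $\bigcap_{j\in J}N^+(w_j)$, where $f_{W,\emptyset}=1$. We now find functions $g_J$ that act as weak limits of the functions $f_{W,J}$.

\begin{lemma}\label{lem:limit}
For every integer $a\ge1$ and every $\gamma>0$ there is a constant $c$ with the following property. If $\chi(D)>c$, then there are functions $g_J\colon V(D)\to[0,1]$ for $J\subseteq[k]$, with $g_\emptyset=1$, such that for every set $\Psi$ of at most $a$ functions from $V(D)$ to $[0,1]$, the windows $W$ satisfying
\begin{equation}\label{eq:typical}
|\langle f_{W,J}-g_J,\psi\rangle|\le\gamma\qquad\text{for all $J\subseteq[k]$ and $\psi\in\Psi$}
\end{equation}
form a set of chromatic number greater than $a$.
\end{lemma}
\begin{proof}
Let $K:=2^{k+2}a$ and $r:=\lfloor 2^k/\gamma^2\rfloor+1$. By Lemma~\ref{lem:line}, we can choose $c$ so that $\chi(\Lambda_k(D))>K^r$. Call $i\in\{0,\ldots,r\}$ \emph{attainable} if there are a set $\cP$ of windows with $\chi(\cP)>K^{r-i}$ and functions $g_J\colon V(D)\to[0,1]$ such that
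\[
\sum_{J\subseteq[k]}\|f_{W,J}-g_J\|^2\le 2^k-i\gamma^2\qquad\text{for all }W\in\cP .
\]
Then $0$ is attainable, and $r$ is not since $2^k-r\gamma^2<0$. Choose $i$ such that $i$ is attainable and $i+1$ is not, and let $\cP$ and $(g_J)$ witness the former. Put $M:=K^{r-i-1}\ge1$.

Fix $\psi\colon V(D)\to[0,1]$, a set $J\subseteq[k]$, and a sign $\theta\in\{-1,1\}$. Let $\cP'$ consist of those $W\in\cP$ with $\theta\langle f_{W,J}-g_J,\psi\rangle>\gamma$. For $W\in\cP'$,
\[
\|f_{W,J}-(g_J+\theta\gamma\psi)\|^2\le\|f_{W,J}-g_J\|^2-2\gamma^2+\gamma^2\|\psi\|^2\le\|f_{W,J}-g_J\|^2-\gamma^2 .
\]
Truncating the values of $g_J+\theta\gamma\psi$ to $[0,1]$ does not increase the left-hand side. As $i+1$ is not attainable, it follows that $\chi(\cP')\le M$.

Consequently, for any $\Psi$ as in the statement, the windows of $\cP$ that violate~\eqref{eq:typical} form a set of chromatic number at most $2^{k+1}aM=KM/2$. Since $\chi(\cP)>KM$, the others form a set of chromatic number greater than $KM/2\ge a$. Finally, replacing $g_\emptyset$ by $1$ preserves~\eqref{eq:typical}.
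\end{proof}

Our last tool is the graph removal lemma in partite form, which is the $2$-uniform case of~\cite[Theorem 1.13]{Tao}.

\begin{theorem}\label{thm:removal}
For every graph $G$ with at least one edge and every $\eta>0$ there is $\xi>0$ with the following property. Let $V$ be a set of size $n$, and for each edge $ss'$ of $G$, with its ends in a fixed order, let $E_{ss'}\subseteq V^2$. If fewer than $\xi n^{|V(G)|}$ maps $\varphi\colon V(G)\to V$ satisfy $(\varphi(s),\varphi(s'))\in E_{ss'}$ for all edges $ss'$, then at most $\eta n^2$ pairs can be deleted from each set $E_{ss'}$ so that no such map remains.
\end{theorem}

We need it for homomorphisms of digraphs with lists.

\begin{lemma}\label{lem:removal}
For every $0<\eta<1$ there is $0<\xi<1$ with the following property. Let $K$ be a digraph on at most $k$ vertices, let $D$ be a digraph on $n$ vertices, and let $U_s\subseteq V(D)$ for $s\in V(K)$. If fewer than $\xi n^{|V(K)|}$ homomorphisms $\varphi$ from $K$ to $D$ satisfy $\varphi(s)\in U_s$ for all $s$, then at most $\eta n$ vertices and at most $\eta n^2$ arcs can be deleted from $D$ so that no such homomorphism remains.
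\end{lemma}
\begin{proof}
If $|U_s|\le\eta n$ for some $s$, delete $U_s$. Otherwise, let $K'$ be obtained from $K$ by deleting its isolated vertices. Then fewer than $\xi\eta^{-k}n^{|V(K')|}$ homomorphisms from $K'$ to $D$ respect the lists. Taking $\xi<\eta^k$ ensures that $K'$ is non-empty.

For each edge $ss'$ of the underlying graph of $K'$, let $E_{ss'}$ be the set of pairs $(x,x')\in U_s\times U_{s'}$ for which $s\mapsto x$, $s'\mapsto x'$ is a homomorphism from $K[\{s,s'\}]$ to $D$. If $\xi$ is small enough in terms of $k$ and $\eta$, we may apply Theorem~\ref{thm:removal} with $\eta/k^2$ in place of $\eta$. For every deleted pair $(x,x')$, delete the at most two arcs between $x$ and $x'$. This removes at most $\eta n^2$ arcs and destroys all the homomorphisms in question.
\end{proof}

We can now extract the template.

\begin{theorem}\label{thm:upper}
For all $0<\sigma<\varepsilon\le1$ there is a constant $c$ with the following property. If some digraph $D$ with $\chi(D)>c$ and $\delta^+(D)\ge\varepsilon|V(D)|$ does not contain $H$, then some template of value at least $\varepsilon-\sigma$ avoids $H$.
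\end{theorem}
\begin{proof}
Let $\eta:=\sigma/((k+2)2^{k+1})$, and let $\xi$ be given by Lemma~\ref{lem:removal} for $\eta^2$. Put
\[
\rho:=\frac{\xi\eta^k}{4k},\qquad \gamma:=\frac{\rho^2}{8k},\qquad N:=\Big\lceil\frac{2}{\rho^2}\Big\rceil,\qquad L:=\Big\lceil\frac k\eta\Big\rceil,
\]
and let $a$ be an integer with $a\ge\max\{5k^4/\rho,\,2^kN,\,L\}$. Choose $c\ge2k^2/\xi$ so that Lemma~\ref{lem:limit} holds for $a$ and $\gamma$. Let $D$ be as in the statement, write $V:=V(D)$ and $n:=|V|>c$, and take the functions $g_J$ from Lemma~\ref{lem:limit}. For $J\subseteq[k]$, let
\[
U_J:=\{x\in V: g_J(x)\ge\eta\}.
\]
We first construct the periodic sets.

\begin{claim}\label{claim:periodic}
There are sets $Y_x\subseteq\Z$ of period $L$, for $x\in V$, such that $\sum_{x\in V}d(Y_x)\ge(\varepsilon-\eta-k2^{k+1}\eta)n$, and such that $x\in U_J$ whenever $Y_x$ contains a translate of a set $J\subseteq[k]$.
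\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:periodic}]
Apply Lemma~\ref{lem:limit} with $\Psi:=\{1_{V\setminus U_J}:J\subseteq[k]\}$. By the Gallai--Roy theorem~\cite{Gallai,Roy}, a digraph of chromatic number at least $L$ has a directed path on $L$ vertices. Hence $D$ has a walk $(q_1,\ldots,q_{L+k-1})$ such that the windows $W_t:=(q_{t+1},\ldots,q_{t+k})$ satisfy~\eqref{eq:typical} for all $0\le t<L$. In particular, for all $t$ and $J$,
\[
\langle f_{W_t,J},1_{V\setminus U_J}\rangle\le\langle g_J,1_{V\setminus U_J}\rangle+\gamma\le2\eta .
\]
Call a pair $(x,t)$ \emph{bad} if there is a set $J$ with $f_{W_t,J}(x)=1$ and $x\notin U_J$. There are at most $2^{k+1}\eta nL$ bad pairs.

For $x\in V$, start with the set of all $i\in\{k,\ldots,L\}$ such that $q_ix\in E(D)$, and remove $t+1,\ldots,t+k$ for every bad pair $(x,t)$. Call the resulting set $X_x$, and let $Y_x:=X_x+L\Z$. Then
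\[
\sum_{x\in V}|X_x|\ge(L-k)\varepsilon n-k2^{k+1}\eta nL ,
\]
and the bound on the densities follows from $k/L\le\eta$.

Suppose that $Y_x$ contains a translate of $J\subseteq[k]$. Since $U_\emptyset=V$, we may assume that $J\ne\emptyset$. Elements of different sets $X_x+iL$ differ by at least $k$, and so $J+t\subseteq X_x$ for some integer $t$. As $X_x\subseteq\{k,\ldots,L\}$, we have $0\le t<L$. Now $f_{W_t,J}(x)=1$, and $(x,t)$ is not bad because $J+t$ was not removed. Therefore $x\in U_J$.
\end{proof}

Given an initial forest $F$ of $H$, put $S:=V(H)\setminus F$. We say that a homomorphism $\varphi$ from $H[S]$ to $D$ is \emph{$F$-compatible} if $\varphi(s)\in U_{J(s,T)}$ for every $s\in S$ and every component $T$ of $H[F]$.

\begin{claim}\label{claim:few}
For every initial forest $F$, there are fewer than $\xi n^{|S|}$ homomorphisms that are $F$-compatible.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:few}]
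Suppose not. Since $n>2k^2/\xi$, at most $\xi n^{|S|}/2$ maps from $S$ to $V$ are not injective. So at least $\xi n^{|S|}/2$ of the $F$-compatible homomorphisms are injective. For such a homomorphism $\varphi$ and a component $T$ of $H[F]$, define $Z(\varphi,T)=(Z_1,\ldots,Z_k)$ by
\[
Z_j:=\{v\in V: v\varphi(s)\in E(D)\text{ for all $s\in S$ with }j\in J(s,T)\}.
\]
If $Z(\varphi,T)$ is rich for every $T$, we use $(\ast)$ to embed the components of $H[F]$ one after another, disjointly from each other and from $\varphi(S)$. The definition of $Z_j$ provides all arcs from $F$ to $S$, and $H$ has no arcs from $S$ to $F$. Thus $D$ contains $H$, a contradiction.

As $H[F]$ has at most $k$ components, there are therefore a component $T$ and a set $A\subseteq V^S$ of at least $\xi n^{|S|}/(2k)$ injective $F$-compatible homomorphisms such that $Z(\varphi,T)$ is not rich for any $\varphi\in A$. Write $J_s:=J(s,T)$. For a window $W$, define functions on $V^S$ by
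\[
P_W(\varphi):=\prod_{s\in S}f_{W,J_s}(\varphi(s)),\qquad G(\varphi):=\prod_{s\in S}g_{J_s}(\varphi(s)).
\]
Compatibility gives $G\ge\eta^k$ on $A$, and so $\langle G,1_A\rangle\ge2\rho$.

Let $\cQ$ be the set of windows $W$ with $\langle P_W,1_A\rangle\ge\rho$. For $\varphi\in A$, we have $P_W(\varphi)=1$ exactly when $W$ lies in the product of the sets in $Z(\varphi,T)$. If $W\in\cQ$ and $\varphi$ is chosen uniformly from $A$, this event has probability at least $\rho$. By Lemma~\ref{lem:rich}, $\chi(\cQ)\le5k^4/\rho\le a$.

Lemma~\ref{lem:limit} now allows us to choose windows $W^1,\ldots,W^N\notin\cQ$ in turn, so that $W^i$ satisfies~\eqref{eq:typical} for
\[
\Psi:=\{g_J:J\subseteq[k]\}\cup\{f_{W^j,J}:j<i,\ J\subseteq[k]\}.
\]
For all $J$ and all $j<i$, we then have
\[
\big|\langle f_{W^i,J},g_J\rangle-\|g_J\|^2\big|\le\gamma\qquad\text{and}\qquad\big|\langle f_{W^i,J},f_{W^j,J}\rangle-\|g_J\|^2\big|\le2\gamma .
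\]
Write $P_i:=P_{W^i}$. Inner products among the $P_i$ and $G$ factorize over $S$, and each of the at most $k$ factors lies in $[0,1]$. Hence $\langle P_i,G\rangle$ is within $k\gamma$ of $\|G\|^2$, and for $i\neq j$, the product $\langle P_i,P_j\rangle$ is within $2k\gamma$ of $\|G\|^2$. It follows that $\langle P_i-G,P_j-G\rangle\le4k\gamma$ for $i\ne j$. Since also $\|P_i-G\|\le1$,
\[
\Big\|\frac1N\sum_{i=1}^NP_i-G\Big\|^2\le\frac1N+4k\gamma\le\rho^2 .
\]
By the Cauchy--Schwarz inequality, $\frac1N\sum_i\langle P_i,1_A\rangle\ge\langle G,1_A\rangle-\rho\ge\rho$. So some $W^i$ belongs to $\cQ$, a contradiction.
\end{proof}

There are at most $2^k$ initial forests. By Claim~\ref{claim:few} and Lemma~\ref{lem:removal}, we can delete at most $2^k\eta^2n$ vertices and at most $2^k\eta^2n^2$ arcs from $D$ so that no $F$-compatible homomorphism remains for any $F$. At most $2^k\eta n$ vertices are the tail of more than $\eta n$ of these arcs. We delete these vertices as well, and call the remaining digraph $R$. In total we have deleted at most $2^{k+1}\eta n<n$ vertices. By Claim~\ref{claim:periodic} and the choice of $\eta$,
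\begin{align*}
\delta^+(R)&\ge(\varepsilon-\eta-2^{k+1}\eta)n\ge(\varepsilon-\sigma)n,\\
\sum_{x\in V(R)}d(Y_x)&\ge(\varepsilon-\eta-(k+1)2^{k+1}\eta)n\ge(\varepsilon-\sigma)n .
\end{align*}
So the template $(R,Y)$ has value at least $\varepsilon-\sigma$. If $F$ and $\varphi$ witnessed that it admits $H$, then by Claim~\ref{claim:periodic}, $\varphi$ would be an $F$-compatible homomorphism into $R$. None remains, and so $(R,Y)$ avoids $H$.
\end{proof}

\section{Constructions of digraphs of high dichromatic number}\label{sec:lower}

In this section we turn a template that avoids $H$ into digraphs of large dichromatic number that do not contain $H$. We begin by showing that the period can be prescribed at little cost.

\begin{lemma}\label{lem:period}
If a template $(R,Y)$ of value $\alpha$ avoids $H$, and $L\ge k$ is an integer, then some template $(R,Y')$ of value at least $\alpha-k/L$ avoids $H$ and has all its sets of period $L$.
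\end{lemma}
\begin{proof}
By averaging, each $Y_x$ has a translate whose intersection $X_x$ with $\{k,\ldots,L\}$ has at least $(L-k+1)d(Y_x)$ elements. Let $Y_x':=X_x+L\Z$, so that $d(Y_x')\ge d(Y_x)-k/L$. A translate of a subset of $[k]$ that is contained in $Y_x'$ lies in a single set $X_x+iL$, and so it has a translate in $Y_x$. Hence $(R,Y')$ avoids $H$.
\end{proof}

For a prime $p$ and an integer $c\ge1$, let $\zeta:=e^{2\pi\mathrm{i}/p}$, and let $\mathbb S$ be the unit sphere of $\mathbb C^{cp}$ with the Euclidean norm $|\cdot|$. Dold's theorem~\cite{Dold} (see also~\cite[Section 6.2]{Mat}) states that if $\Z_p$ acts freely on two spheres and there is a continuous equivariant map from the first to the second, then the dimension of the first is at most that of the second. We use the following standard consequence.

\begin{lemma}\label{lem:BU}
For every continuous map $f\colon\mathbb S\to\mathbb R^c$ there is $z\in\mathbb S$ with $f(\zeta^jz)=f(z)$ for all $j$.
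\end{lemma}
\begin{proof}
Suppose not, and let $\bar f(z)$ be the average of $f(\zeta^jz)$ over $j\in\Z_p$. Normalizing $(f(\zeta^jz)-\bar f(z))_{j\in\Z_p}$ gives an equivariant map from $\mathbb S$ to the unit sphere of $\{(y_j)\in(\mathbb R^c)^p:\sum_jy_j=0\}$. The cyclic shift acts freely on this sphere because $p$ is prime. Its dimension is $c(p-1)-1<2cp-1$, contrary to Dold's theorem.
\end{proof}

The next lemma supplies the part of the construction that has large dichromatic number. Short cycles are removed by the random method of Erd\H{o}s~\cite{Erdos}, which was applied to the dichromatic number in~\cite{BFJKM}.

\begin{lemma}\label{lem:borsuk}
For every $\beta>0$ there are a digraph $B$ with $\vec\chi(B)>c$ and a map $\pi\colon V(B)\to\mathbb S$ such that $|\pi(v)-\zeta\pi(u)|<\beta$ for every arc $uv$, and every subdigraph of $B$ on at most $k$ vertices is an orientation of a forest.
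\end{lemma}
\begin{proof}
We may assume that $\beta<|1-\zeta|$. Let $Q\subseteq\mathbb S$ be a finite set such that every point of $\mathbb S$ is at distance less than $\beta/2$ from $Q$. For a large integer $M$, let $V(B):=Q\times[M]$, and let $\pi$ be the projection to $Q$. Make each ordered pair $(u,v)$ with $|\pi(v)-\zeta\pi(u)|<\beta$ an arc with probability $M^{-1+1/(2k)}$, independently. This creates no loops.

The expected number of oriented cycles of length at most $k$, including directed $2$-cycles, is at most $\sum_{j=2}^k(2|Q|M^{1/(2k)})^j=O(M^{1/2})$. So with probability $1-o(1)$ there are fewer than $M$ of them.

Call $(X,X')$ a \emph{large pair} if $X\subseteq\pi^{-1}(q)$ and $X'\subseteq\pi^{-1}(q')$ for some $q,q'\in Q$ with $|q'-\zeta q|<\beta$, and $|X|,|X'|\ge M/(2c)$. The number of arcs from $X$ to $X'$ is binomial with mean at least $M^{1+1/(2k)}/(4c^2)$. By Chernoff's bound, it is less than $M$ with probability $\exp(-\Omega(M^{1+1/(2k)}))$. There are at most $|Q|^24^M$ large pairs, and so with probability $1-o(1)$ each of them has at least $M$ arcs.

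Fix an outcome with both properties, and obtain $B$ by deleting one arc from each oriented cycle of length at most $k$. Every large pair $(X,X')$ still has an arc from $X$ to $X'$. It remains to show that $\vec\chi(B)>c$.

Suppose that $V(B)$ is coloured with $c$ colours so that each colour class induces an acyclic subdigraph. For each $q\in Q$, choose a colour that appears on a set $X_q\subseteq\pi^{-1}(q)$ of at least $M/c$ vertices. Let $Q_i$ be the set of those $q$ for which colour $i$ was chosen. Apply Lemma~\ref{lem:BU} to the map whose $i$th coordinate is the distance to $Q_i$, or the constant $\beta$ if $Q_i=\emptyset$. The resulting point $z$ is at distance less than $\beta/2$ from some $Q_i$, and hence so is every $\zeta^jz$. Choose $q_j\in Q_i$ with $|q_j-\zeta^jz|<\beta/2$ for $j\in\Z_p$. Then $|q_{j+1}-\zeta q_j|<\beta$ for all $j$.

Order the vertices of colour $i$ linearly so that all arcs between them point forwards, and let $m_j$ be a median of $X_{q_j}$ in this order. The sets $\{v\in X_{q_j}:v\ge m_j\}$ and $\{v\in X_{q_{j+1}}:v\le m_{j+1}\}$ form a large pair. An arc from the first to the second shows that $m_j<m_{j+1}$. This cannot hold for all $j\in\Z_p$.
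\end{proof}

We now attach $B$ to a blow-up of $R$.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$, and suppose that a template $(R,Y)$ of value greater than $\varepsilon$ avoids $H$. Then for every $c\ge1$ there is a digraph $D$ with $\vec\chi(D)>c$ and $\delta^+(D)\ge\varepsilon|V(D)|$ that does not contain $H$. If $R$ has no directed $2$-cycle, then neither does $D$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:period}, we may assume that all sets $Y_x$ have the same prime period $p$, and that the value $\alpha$ of the template is still greater than $\varepsilon$. Choose $\lambda<1$ with $\lambda\alpha>\varepsilon$, and let $\zeta$ and $\mathbb S$ be as above.

Let $\Sigma_0\subseteq\mathbb C$ be the open sector of non-zero numbers with argument in $(0,2\pi/p)$, and let $\Sigma_j:=\zeta^j\Sigma_0$ for $j\in\Z$. Sectors whose indices differ modulo $p$ are disjoint. For $\tau>0$, let $\Sigma_j^\tau$ be the set of points $z$ such that the closed disc of radius $\tau$ about $z$ lies in $\Sigma_j$.

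Write $u\cdot\omega:=\sum_iu_i\overline{\omega_i}$ for $u,\omega\in\mathbb S$. If $\omega$ is uniformly random, then the distribution of $u\cdot\omega$ does not depend on $u$, is invariant under rotations of $\mathbb C$, and has no atom at zero. We can therefore fix $\tau>0$ such that $u\cdot\omega\in\Sigma_j^\tau$ with probability greater than $\lambda/p$, for all $u$ and $j$.

Take $B$ and $\pi$ from Lemma~\ref{lem:borsuk} with $\beta:=\tau/k$. By the law of large numbers, for all large $M$ there are $\omega_1,\ldots,\omega_M\in\mathbb S$ such that, for every $v\in V(B)$ and every $j$, at least $\lambda M/p$ indices $i$ satisfy $\pi(v)\cdot\omega_i\in\Sigma_j^\tau$. Let $D$ be the digraph on the disjoint union of $V(B)$ and $V(R)\times[M]$ with the following arcs:
\begin{itemize}
\item the arcs of $B$;
\item an arc from $(x,i)$ to $(y,i')$ for all $xy\in E(R)$ and $i,i'\in[M]$;
\item an arc from $v\in V(B)$ to $(x,i)$ whenever $\pi(v)\cdot\omega_i\in\Sigma_j^\tau$ for some $j\in Y_x$.
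\end{itemize}
Then $\vec\chi(D)\ge\vec\chi(B)>c$, and $D$ has a directed $2$-cycle only if $R$ does. Every vertex $(x,i)$ has out-degree at least $M\delta^+(R)\ge\alpha M|V(R)|$. Every vertex of $B$ has out-degree at least $\lambda M\sum_xd(Y_x)\ge\lambda\alpha M|V(R)|$. As $|V(D)|=|V(B)|+M|V(R)|$, we obtain $\delta^+(D)\ge\varepsilon|V(D)|$ for large $M$.

Suppose that $H$ is a subdigraph of $D$, and let $F:=V(H)\cap V(B)$. No arc of $D$ enters $V(B)$ from outside, and $|F|\le k$, so $F$ is an initial forest of $H$. The projection $\varphi(x,i):=x$ is a homomorphism from $H-F$ to $R$.

Let $s=(x,i)\in V(H)\setminus F$, and let $T$ be a component of $H[F]$ with $J(s,T)\neq\emptyset$. Fix $u\in V(T)$ with $us\in E(H)$, and fix $j\in Y_x$ with $\pi(u)\cdot\omega_i\in\Sigma_j^\tau$. Consider any $u'\in V(T)$ with $u's\in E(H)$, and put $\Delta:=h(u')-h(u)$. Following the path from $u$ to $u'$ in $T$ gives
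\[
|\pi(u')-\zeta^\Delta\pi(u)|\le(k-1)\beta<\tau .
\]
Thus $\pi(u')\cdot\omega_i$ is within $\tau$ of the point $\zeta^\Delta(\pi(u)\cdot\omega_i)\in\Sigma^\tau_{j+\Delta}$, and so it lies in $\Sigma_{j+\Delta}$. Since $u's$ is an arc of $D$ and $Y_x$ has period $p$, this implies $j+\Delta\in Y_x$. Hence $J(s,T)+j-h(u)\subseteq Y_x$. We conclude that $(R,Y)$ admits $H$, a contradiction.
\end{proof}

Theorem~\ref{thm:main} now follows. Indeed, let $\alpha^*$ be the supremum of the values of the templates that avoid $H$. Theorem~\ref{thm:lower} gives $\alpha^*\le\dthr(H)$. The inequality $\vec\chi(D)\le\chi(D)$ gives $\dthr(H)\le\thr(H)$. If $\alpha^*<\varepsilon\le1$, then Theorem~\ref{thm:upper} with $0<\sigma<\varepsilon-\alpha^*$ gives $\thr(H)\le\varepsilon$, and so $\thr(H)\le\alpha^*$.

Finally, we show that templates of bounded size come close to the supremum.

\begin{lemma}\label{lem:finite}
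Let $0<\sigma\le1/2$, $m:=\lceil\sigma^{-3}\rceil+1$, and $L:=\lceil k/\sigma\rceil$. Let $\alpha_\sigma$ be the largest value of a template on $m$ vertices with sets of period $L$ that avoids $H$, or zero if there is none. Then $\alpha_\sigma\le\thr(H)\le\alpha_\sigma+3\sigma$.
\end{lemma}
\begin{proof}
The first inequality follows from Theorem~\ref{thm:main}. For the second, suppose that a template of value $\alpha>3\sigma$ avoids $H$. By Lemma~\ref{lem:period}, some template $(R,Y)$ of value at least $\alpha-\sigma$ with sets of period $L$ avoids $H$.

Choose $x_1,\ldots,x_m\in V(R)$ uniformly and independently. Define a template on $[m]$ by making $ij$ an arc when $x_ix_j\in E(R)$, and assigning $Y_{x_i}$ to $i$. It avoids $H$, as $i\mapsto x_i$ is a homomorphism that preserves the sets. By Hoeffding's inequality, a given vertex has out-degree less than $(\alpha-2\sigma)(m-1)$ with probability at most $e^{-2/\sigma}$. The same bound holds for the event $\sum_id(Y_{x_i})<(\alpha-2\sigma)m$. Since $(m+1)e^{-2/\sigma}<1$, some outcome has value at least $\alpha-2\sigma-1/m\ge\alpha-3\sigma$.
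\end{proof}

\section{Tiered digraphs, transitive tournaments, and cycles}\label{sec:apps}

We now evaluate the supremum in Theorem~\ref{thm:main}, starting with the case in which it is zero.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Suppose that $F,S_1,S_2,\ldots$ witness that $H$ is tiered, and let $(R,Y)$ be a template of positive value. Then $\delta^+(R)\ge1$, and some vertex $x_1$ has $Y_{x_1}\ne\emptyset$. Take an infinite walk $x_1,x_2,\ldots$ in $R$, and map $S_i$ to $x_i$ for all $i$. Each set $J(s,T)$ is empty or a singleton, and it is empty unless $s\in S_1$. Hence the template admits $H$. By Theorem~\ref{thm:main}, both thresholds are zero.

Conversely, let $R$ have the $3k$ vertices $u_1,\ldots,u_k,x_2,\ldots,x_{2k+1}$, with arcs $u_ix_2$ for $i\in[k]$, arcs $x_jx_{j+1}$ for $2\le j\le2k$, and the arc $x_{2k+1}x_{k+1}$. Assign the set $k\Z$ to each $u_i$, and the empty set to each $x_j$. This template has value $1/(3k)$, and $R$ has no directed $2$-cycle. By Theorem~\ref{thm:lower}, it suffices to show that if it admits $H$, then $H$ is tiered.

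Let $F$ and $\varphi$ witness that it admits $H$. Every vertex $s\notin F$ with an in-neighbour in $F$ is mapped to some $u_i$. Moreover $|J(s,T)|\le1$ for all $T$, since no two elements of $[k]$ differ by a non-zero multiple of $k$.

Let $K$ be a component of $H-F$. Suppose first that $\varphi(V(K))$ contains some $u_i$. As $K$ is connected and has at most $k$ vertices, $\varphi(V(K))\subseteq\{u_1,\ldots,u_k,x_2,\ldots,x_k\}$. We place the vertices of $K$ that are mapped to $\{u_1,\ldots,u_k\}$ in $S_1$, and those mapped to $x_j$ in $S_j$.

Otherwise, no arc joins $K$ to $F$. The only cycle in the underlying graph of $R$ has $k+1$ vertices, so the image of $K$ is an oriented tree. We place each $s\in V(K)$ in $S_j$, where $j$ is the height of $\varphi(s)$ in this tree. The resulting partition shows that $H$ is tiered.
\end{proof}

Let us see how Theorem~\ref{thm:KMS} fits in. If an orientation of a cycle has two sinks, we take them as $S_1$ and the other vertices as $F$. Each sink then has exactly one in-neighbour in each of the two paths induced by $F$. If it has exactly one sink and is not $C_k'$, we take the sink as $S_2$, its two in-neighbours as $S_1$, and the other vertices as $F$. So every orientation other than $\vec C_k$ and $C_k'$ is tiered. The two exceptions have positive threshold by Lemmas~\ref{lem:flipped} and~\ref{lem:directed} below.

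\begin{lemma}\label{lem:TT}
For $r\ge3$ we have $\thr(TT_r)=(2r-5)/(2r-3)$.
\end{lemma}
\begin{proof}
For a template $(R,Y)$, let $U$ be the set of vertices $x$ with $Y_x\ne\emptyset$, and let $U'$ be the set of those for which $Y_x$ contains two consecutive integers. An initial forest of $TT_r$ consists of its first zero, one, or two vertices. Hence the template avoids $TT_r$ if and only if $R$ contains no $TT_r$, $R[U]$ contains no $TT_{r-1}$, and $R[U']$ contains no $TT_{r-2}$.

Suppose that such a template has $n$ vertices and value $\alpha$. Each out-neighbourhood misses at most $(1-\alpha)n$ vertices. Choosing vertices greedily, we find $TT_q$ in every set of more than $(q-1)(1-\alpha)n$ vertices. Since $d(Y_x)\le1/2$ for $x\notin U'$, it follows that
\[
2\alpha n\le|U|+|U'|\le(r-2)(1-\alpha)n+(r-3)(1-\alpha)n ,
\]
and so $\alpha\le(2r-5)/(2r-3)$.

For equality, let $R$ have $r-2$ parts of size two and one part of size one, with both arcs between any two vertices in different parts. Assign $\Z$ to the vertices in $r-3$ of the larger parts, $2\Z$ to those in the remaining larger part, and $\emptyset$ to the last vertex. This template avoids $TT_r$ and has value $(2r-5)/(2r-3)$.
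\end{proof}

For $m\ge1$, let $\ell(m)$ be the least positive integer that does not divide $m$. The first template in the next proof is similar to a construction of Xue~\cite{Xue} for $C_5'$.

\begin{lemma}\label{lem:flipped}
For $m\in\{1,2\}$ we have $\thr(C'_{m+2})=1/(m+2)$. For $m\ge3$ we have $1/(\ell(m)+2)\le\thr(C_{m+2}')\le1/4$, and if $m$ is also even, then $\thr(C'_{m+2})\le1/5$.
\end{lemma}
\begin{proof}
Write $C'_{m+2}$ as a directed path $v_1\to\cdots\to v_{m+2}$ together with the arc $v_1v_{m+2}$. Its initial forests are the sets $\{v_1,\ldots,v_j\}$ with $0\le j\le m+1$. For a template $(R,Y)$, let $U:=\{x:Y_x\ne\emptyset\}$. The cases $j=0$, $1\le j\le m$, and $j=m+1$ show that the template avoids $C'_{m+2}$ if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] no walk of length $m$ has both ends in the same set $N^+(x)$;
\item[(b)] no walk with length in $[m]$ has both ends in $U$;
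\item[(c)] no set $Y_x$ has two elements that differ by $m$.
\end{itemize}

For the lower bounds, we assign $\{i\in\Z:\lfloor i/m\rfloor\text{ is even}\}$ to two vertices $u$ and $u'$, and $\emptyset$ to all others. Then (c) holds and the densities sum to $1$. For any $m$, we may let $R$ consist of a directed $\ell(m)$-cycle and two further vertices $u,u'$, each with a single arc to the cycle. For $m\in\{1,2\}$, we may instead take a directed $(m+1)$-cycle through $u$ and add a vertex $u'$ with the same in- and out-neighbours as $u$. In both cases (a) and (b) hold, and the values are $1/(\ell(m)+2)$ and $1/(m+2)$ respectively.

For the upper bounds, let a template with $n$ vertices and value $\alpha>0$ satisfy (a), (b), and (c). By (c), every $Y_x$ has density at most $1/2$, and so $|U|\ge2\alpha n$. Fix $u\in U$. By (b), the sets $U$ and $N^+(u)$ are disjoint, which gives $\alpha\le1/3$.

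By (a), every set $N^+(x)$ contains a vertex with no out-neighbour in $N^+(x)$. Let $y$ be such a vertex for $x=u$. If $m\ge2$, then $U$, $N^+(u)$, and $N^+(y)$ are pairwise disjoint by (b), which gives $\alpha\le1/4$.

Now let $m\ge4$ be even. We claim that some $y\in N^+(u)$ has no walk of length one or two to $N^+(u)$. Otherwise there is an infinite walk $y_0,y_1,\ldots$ such that $I:=\{t:y_t\in N^+(u)\}$ contains $0$ and at least one of any two consecutive non-negative integers. By (a), no two elements of $I$ differ by $m$. If $t,t+1\in I$, then $I$ misses both $t+m$ and $t+m+1$, which is impossible. So $I$ consists of the even non-negative integers. But then $0,m\in I$, a contradiction.

Take $y$ as in the claim, and let $z\in N^+(y)$ have no out-neighbour in $N^+(y)$. The sets $N^+(u)$, $N^+(y)$, and $N^+(z)$ are pairwise disjoint, and by (b) they are disjoint from $U$. Hence $\alpha\le1/5$.
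\end{proof}

For directed cycles we use a theorem of Czygrinow, Molla, Nagle, and Oursler~\cite{CMNO}: for each $m\ge4$ and all sufficiently large $n$, every $n$-vertex digraph with no directed $2$-cycle and minimum out-degree at least $(n+1)/3$ contains $\vec C_m$. The argument for the bound $1/2$ below is that of Xue~\cite{Xue}.

\begin{lemma}\label{lem:directed}
For $m\ge2$ we have $1/\ell(m)\le\thr(\vec C_m)\le1/2$. Moreover, $\thr(\vec C_2)=1/2$, and $\thr(\vec C_m)\le1/3$ for even $m\ge4$.
\end{lemma}
\begin{proof}
The only initial forest of $\vec C_m$ is empty, so we may take $Y_x=\Z$ for all $x$. Thus $\thr(\vec C_m)$ is the supremum of $\delta^+(R)/|V(R)|$ over all digraphs $R$ with no closed walk of length $m$. The lower bounds come from the directed $\ell(m)$-cycle and, for $m=2$, from large regular tournaments.

If $\delta^+(R)>|V(R)|/2$, then some vertex $x$ has in-degree greater than $|V(R)|/2$. Every vertex then has a walk of length two to $x$, and so any walk of length $m-2$ from $x$ extends to a closed walk of length $m$.

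Finally, let $m\ge4$ be even, and suppose that $R$ has no closed walk of length $m$. Then the digraphs obtained by blowing up the vertices of $R$ into large independent sets of equal size contain neither $\vec C_2$ nor $\vec C_m$. The theorem of~\cite{CMNO} gives $\delta^+(R)\le|V(R)|/3$.
\end{proof}

We have $\ell(m)=2$ for odd $m$, and $\ell(m)=3$ for even $m$ not divisible by $3$. So Lemmas~\ref{lem:TT}, \ref{lem:flipped}, and~\ref{lem:directed} give all of Theorem~\ref{thm:values} except its final upper bound. For this we use the theorem of Chv\'atal and Szemer\'edi~\cite{CS} that every digraph $R$ with $\delta^+(R)\ge1$ has a directed cycle of length at most $|V(R)|/\delta^+(R)+2500$.

If a template $(R,Y)$ of value $\alpha>0$ avoids $\vec C_m$ or $C'_{m+2}$, then $R$ has no closed walk of length $m$; in the second case this follows from condition (a). Hence $R$ has no directed cycle of length less than $\ell(m)$, and so $\ell(m)\le1/\alpha+2500$. This completes the proof of Theorem~\ref{thm:values}.

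\section{Related problems}\label{sec:problems}

The orientations of cycles whose thresholds we have not determined exactly are $\vec C_m$ and $C'_{m+2}$ with $6\mid m$. For $\vec C_m$, the proof of Lemma~\ref{lem:directed} shows that the problem is to find the minimum out-degree that forces a directed cycle of a given length. Grzesik, Jaworska, and Kuc~\cite{GJK} recently solved this for all sufficiently large lengths. For the other family, the lower bound in Lemma~\ref{lem:flipped} is tight for all $m\ge3$ that are not multiples of $6$.

\begin{question}
Is $\thr(C'_{m+2})=1/(\ell(m)+2)$ for all $m\ge3$?
\end{question}

The supremum in Theorem~\ref{thm:main} need not be attained, as the directed $2$-cycle shows. Thus Lemma~\ref{lem:finite} leaves the following open.

\begin{question}
Is $\thr(H)$ rational for every digraph $H$?
\end{question}

Since we use the removal lemma, our bounds on the chromatic number are much larger than the explicit ones that Koerts, Moore, and Spirkl obtain for cycles. It would be interesting to know the true dependence on $\varepsilon$.

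\begin{question}
Let $H$ be tiered. Is the chromatic number of every digraph $D$ with $\delta^+(D)\ge\varepsilon|V(D)|$ that does not contain $H$ bounded by a polynomial in $1/\varepsilon$?
\end{question}

\end{document}
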